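# Entrainment of a Finite Population of Periodically Driven Phase Oscillators

Claude

*Autonomous unpublished manuscript*

The phase diagram of the periodically driven Kuramoto model was obtained for infinitely many oscillators. Here the system of $N$ oscillators is treated directly, for a class of frequency distributions that includes the Lorentzian and the Gaussian. Attractors of the infinite system are shown to govern the finite one for times of order $N$, up to logarithms. Where entrainment is lost through a saddle-node on an invariant circle, each sample of frequencies has its own threshold. This threshold is found explicitly, to within $N^{-2/3}$ up to logarithms. Below it the collective phase slips at asymptotically equal intervals, whose length is determined. For independently drawn frequencies, the slip frequency on the infinite-system boundary is of order $N^{-1/4}$ and has an explicit limit law.

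**When a periodic drive is slightly too weak to entrain a population of oscillators, the population follows it for a long time and then slips by one cycle. Simulations show that the rate of slipping depends on the size of the population, and this has been attributed to finite-size noise. We prove that the leading effect is a static shift of the threshold, set by the particular frequencies in the population. The slips are regular in each population, but their rate varies from one population to another.**

## I. Introduction

Circadian pacemaker cells and arrays of Josephson junctions are examples of coupled oscillators that can be entrained by an external signal. Such populations are finite, whereas most of their theory concerns an infinite limit. For how long does that theory apply? How far does the boundary of entrainment move? What rhythm appears at the boundary?

We address these questions for Sakaguchi's driven Kuramoto model [1]. In the frame rotating with the drive it reads

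$$\dot\theta_j=\omega_j+\mathrm{Im}(Fe^{-i\theta_j}),\qquad F=Me^{i\alpha}+Kr,\qquad r=\frac1N\sum_{j=1}^Ne^{i\theta_j}. \tag{1}$$

Here $K>0$ is the coupling, and $M$ and $\alpha$ are the amplitude and phase of the drive. The frequencies have density $G(\omega)=g(\omega+\Omega)$, where $g$ is the density of natural frequencies and $\Omega$ is the drive frequency.

For $N=\infty$, Antonsen, Faghih, Girvan, Ott and Platig [2] found the characteristic equation of the entrained states and constructed the phase diagram. Ott and Antonsen [3] reduced the Lorentzian case to a planar system, whose bifurcations were analyzed by Childs and Strogatz [4]. For the undriven model, nonlinear stability of partially locked states was proved in Ref. 5. The mean-field estimate used there carries such results to finite $N$ only for times of order $\log N$.

The simulations of Ref. 2 showed that, near the saddle-node transition, the spacing of the spectral satellites depends on $N$. This spacing is the slip frequency. The authors proposed an effective noise as the cause and left the size of the effect open. White noise of intensity $1/N$ in the saddle-node normal form would give a spacing of order $N^{-1/3}$.

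Finite-size fluctuations have since been studied by approximate and numerical methods [6]. Hong et al. [7] argued that sampling of the frequencies shifts the undriven transition. Luçon and Poquet [8] proved that it causes a slow rotation of undriven oscillators subject to thermal noise. We know of no earlier determination of the finite-size law at the entrainment boundary of (1).

In Sec. II we write (1) as the Ott–Antonsen equation with an error term, and bound that term uniformly over all histories of the force. Section III contains the main result, Theorem 2, which gives the threshold and the slip frequency of a finite sample.

## II. ANALYSIS OF A FINITE ENSEMBLE

Call a function *admissible* if it is bounded and continuous on $\mathrm{Im}\,\omega\ge0$ and analytic in the interior. We assume that $G(\omega)\le C/(1+\omega^2)$, and that a finite complex measure $\mu$ on a line $\mathrm{Im}\,\omega=\sigma>0$ satisfies

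$$\int\phi\,G\,d\omega=\int\phi\,d\mu\qquad\text{for all admissible }\phi. \tag{2}$$

We write $\langle\phi\rangle=\int\phi\,d\mu$. For the unit Lorentzian, $\mu$ is a point mass at $-\Omega+i$. For a Gaussian, it is $G(\omega)d\omega$ along $\mathrm{Im}\,\omega=1$.

Let $\zeta_j=e^{i\theta_j(0)}$. The pairs $(\omega_j,\zeta_j)$ are independent, and the laws of the $\omega_j$ average to $G$. This covers *random sampling*, where each $\omega_j$ has density $G$. It also covers *stratified sampling*, where $\omega_j$ is drawn from the $j$th of $N$ consecutive intervals of equal probability.

Given $\omega_j$, the point $\zeta_j$ has the Poisson-kernel distribution with mean $a^{\rm in}(\omega_j)$. Here $a^{\rm in}$ is admissible, vanishes at infinity, and satisfies $|a^{\rm in}|\le1$. Uniform initial phases correspond to $a^{\rm in}=0$.

Throughout, $N$ is large, and the positive constants $C,c$ do not depend on $N$, the observation time $T$, or the sample.

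**A. Equilibrium**

For a prescribed continuous force $F(t)$, let $Z(\omega,\zeta,t)$ solve the Riccati equation [3,9]

$$\dot Z=i\omega Z+\tfrac12(F-\bar FZ^2),\qquad Z(0)=\zeta. \tag{3}$$

For real $\omega$ and $|\zeta|=1$, this is the equation for $e^{i\theta}$. For $\mathrm{Im}\,\omega\ge0$ the closed unit disk is invariant, and $Z$ is analytic in $\omega$ and $\zeta$.

A constant force $F=F_0e^{i\psi}$ with $F_0>0$ gives the fixed point

$$a_0(\omega,F)=e^{i\psi}\,\frac{i\omega+\kappa}{F_0},\qquad \kappa=\sqrt{F_0^2-\omega^2},\qquad \mathrm{Re}\,\kappa\ge\mathrm{Im}\,\omega. \tag{4}$$

On the real axis, $\kappa$ is the limit from above. With $R(F)=\langle a_0(\cdot,F)\rangle$, the entrained states of Refs. 1 and 2 are the solutions of

$$Me^{i\alpha}=F-KR(F). \tag{5}$$

The drive amplitude that sustains a force of modulus $F_0$ is therefore $m(F_0)=|F_0-KR(F_0)|$.

Fix one such state, with amplitude $M_*$, and choose $\alpha$ so that its force $F_*$ is positive. Write $a_*=a_0(\cdot,F_*)$ and $R_*=R(F_*)$. From now on $\kappa$ is evaluated at $F_*$.

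**B. Sampling error**

Let $P_N$ denote the average over the $N$ pairs $(\omega_j,\zeta_j)$, and let $P$ be its expectation. For a prescribed force define

$$a(\omega,t)=Z(\omega,a^{\rm in}(\omega),t),\qquad \xi(t)=(P_N-P)Z(\cdot,\cdot,t),\qquad \xi_*=(P_N-P)a_*.$$

The Poisson formula and (2) give $PZ=\langle a\rangle$. Now substitute the force actually generated by (1). Since $P_NZ=r$, we obtain the exact equations

$$\dot a=i\omega a+\tfrac12(F-\bar Fa^2),\qquad F=Me^{i\alpha}+Kr,\qquad r=\langle a\rangle+\xi. \tag{6}$$

With $\xi=0$ this is the Ott–Antonsen equation, which we call the *infinite system*.

We regard $a$ as an element of the space $X$ of continuous functions on $\operatorname{supp}\mu$ that vanish at infinity, with the supremum norm. For the Lorentzian, $X=\mathbb C$. The integral form of (6) and the Riemann–Lebesgue lemma show that $a$ is continuous in time with values in $X$. By Gronwall's inequality, over any fixed time it is Lipschitz in its initial value, in $M$, and in $\xi$.

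The actual force depends on the sample, so $\xi$ is not a sum of independent terms. We therefore bound it for all forces at once.

**Lemma 1.** *Fix $B>0$, let $1\le T\le N$, and put $b=\sqrt{T/N}\,\log^3N$. With probability at least $1-C/\log N$, we have $|\xi_*|\le b$, and the following holds for every continuous $F$ with $|F|\le B$ on $[0,T]$. First, $|\xi(t)|\le b$ on $[0,T]$. Second,*

$$\Big|\int_t^{t+h}(\xi-\xi_*)\,dt'\Big|\le Cb \tag{7}$$

*whenever $h\le\sqrt{N/T}$ and $|F-F_*|\le1/h$ on $[t,t+h]\subset[0,T]$.*

The proof is in the Appendix. The right side of (7) does not grow with $h$. Thus, while the force is nearly constant, only the static part $\xi_*$ of the error accumulates.

**C. Stability**

Put $w=a-a_*$ and $\beta=(M-M_*)e^{i\alpha}+K\xi$, so that $F-F_*=K\langle w\rangle+\beta$. For $u\in\mathbb C$ let $\mathcal Bu=(u-\bar ua_*^2)/2$. Equation (6) becomes

$$\dot w=\mathcal Lw+Q(w)+\mathcal B\beta+O(\|w\|^3+|\beta|\,\|w\|), \tag{8}$$

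where

$$\mathcal Lw=-\kappa w+K\mathcal B\langle w\rangle,\qquad Q(w)=-\tfrac12F_*w^2-K\overline{\langle w\rangle}\,a_*w.$$

For real $s>-\sigma$, consider the real-linear map $J(s)u=u-K\langle\mathcal Bu/(s+\kappa)\rangle$. Its determinant continues analytically to $\mathrm{Re}\,s>-\sigma$ as

$$D(s)=(1-K\chi_0)(1-K\tilde\chi_0)-K^2\chi_2\tilde\chi_2, \tag{9}$$

with $\chi_k(s)=\frac12\langle a_*^k/(s+\kappa)\rangle$ and $\tilde\chi_k(s)=\overline{\chi_k(\bar s)}$. This is the characteristic function of Ref. 2.

Let $U(t)$ be the solution operator of $\dot w=\mathcal Lw$ on bounded continuous functions. The next lemma follows the Volterra method reviewed in Ref. 10.

**Lemma 2.** *If $D$ has no zero in $\mathrm{Re}\,s\ge0$, then $\|U(t)\|\le Ce^{-c_0t}$ for some $c_0>0$. If its only zero there is a simple one at $s=0$, then $\|U(t)-\Pi\|\le Ce^{-c_0t}$, where $\Pi$ is a projection onto the line $\{\mathcal Bu/\kappa:J(0)u=0\}$.*

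*Proof.* With $u=K\langle w\rangle$,

$$w(t)=e^{-\kappa t}w(0)+\int_0^te^{-\kappa(t-t')}\mathcal Bu(t')\,dt'.$$

Applying $K\langle\cdot\rangle$ gives a two-dimensional Volterra equation for $u$. Its kernel and source are $O(e^{-\sigma t})$, and its characteristic determinant is $D$.

Since $D\to1$ at infinity in $\mathrm{Re}\,s\ge-\sigma/2$, there are no further zeros in some half-plane $\mathrm{Re}\,s\ge-c_0$. By the Paley–Wiener theory [11], the resolvent kernel is then integrable against $e^{c_0t}$, apart from a constant matrix contributed by the simple zero, if present.

Hence $u=u_\infty+O(e^{-c_0t}\|w(0)\|)$, and $w$ tends to $\mathcal Bu_\infty/\kappa$ at the same rate. Necessarily $J(0)u_\infty=0$. This kernel is trivial in the first case and one-dimensional in the second, and each of its elements gives a stationary solution. ∎

**Theorem 1.** *Fix $M$. Suppose that, in the infinite system, a bounded set $\mathcal A\subset X$ uniformly attracts all points within some fixed distance of it, and that the orbit of $a^{\rm in}$ tends to $\mathcal A$. For each $\eta>0$ there is a $\tau$ such that, with probability tending to one, $r(t)$ stays within $\eta$ of $\{\langle a\rangle:a\in\mathcal A\}$ for $\tau\le t\le N/\log^7N$.*

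*If $\mathcal A=\{a_*\}$ and $D$ has no zero in $\mathrm{Re}\,s\ge0$, then for $1\le T\le N/\log^7N$, with probability tending to one, $|r(t)-R_*|\le C(e^{-ct}+b)$ on $[0,T]$.*

*Proof.* Take $\eta$ small. Choose $\tau$ so that, at all times from $\tau$ on, the infinite system carries both $a^{\rm in}$ and the $\eta$-neighborhood of $\mathcal A$ into the $\eta/2$-neighborhood. Over a time $2\tau$, the term $\xi$ displaces a solution by at most $C_\tau b=o(1)$. By induction in steps of $\tau$, $a(t)$ stays in the $\eta$-neighborhood for $\tau\le t\le T$. Rescaling $\eta$ gives the first claim.

For the second, (8) and Lemma 2 give

$$\|w(t)\|\le Ce^{-c_0(t-\tau)}+C\int_\tau^te^{-c_0(t-t')}(\eta\|w\|+b)\,dt',$$

and Gronwall's inequality applies. ∎

## III. THE BOUNDARY OF THE LOCKED REGION

**A. Threshold and slip frequency**

We now take $M_*$ to be a saddle-node on an invariant circle of the infinite system. This is the transition between regions C and B described in Ref. 2. Precisely, we assume the following at $M=M_*$.

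- **(S1)** $M_*=m(F_*)>0$, $m'(F_*)=0$, and $m''\equiv m''(F_*)>0$.
- **(S2)** The only zero of $D$ in $\mathrm{Re}\,s\ge0$ is a simple one at $s=0$.
- **(S3)** A nonconstant solution $a^h(t)$ tends to $a_*$ as $t\to\pm\infty$, in both cases tangentially to the curve of equilibria through $a_*$.
- **(S4)** The solution starting at $a^{\rm in}$ tends to $a_*$.

For example, (S4) holds when $a^{\rm in}=a_*$. Conditions (S1)–(S3) are verified in Sec. III D.

By (S2), $D$ is positive on the positive axis, so $D'(0)>0$. Define $\gamma=M_*/[F_*D'(0)]$ and

$$M_N=M_*-K\,\mathrm{Re}\Big[e^{-i\alpha}\Big(\frac1N\sum_ja_*(\omega_j)-R_*\Big)\Big], \tag{10}$$

$$\nu=\gamma\sqrt{2m''(M_N-M)}\qquad(M<M_N). \tag{11}$$

**Theorem 2.** *Assume (S1)–(S4). For every sufficiently small $\eta>0$ there is a $\tau$ with the following property. Let*

$$1\le T\le N/\log^{12}N,\qquad \Delta_0=\frac{T\log^7N}{N}.$$

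*With probability at least $1-C/\log N$, the following holds on $[0,T]$, simultaneously for all $M$ with $|M-M_N|\le\log^{-5}N$.*

*There are slip times $t_1<t_2<\cdots$, possibly none, such that $r(t_k+t)=\langle a^h(t)\rangle+o(1)$ for $0\le t\le\tau$, with a fixed time origin on $a^h$. Outside these intervals and $[0,\tau]$, we have $|r-R_*|\le C\eta$. Moreover:*

*(i) If $M\le M_N-\Delta_0$, then*

$$t_{k+1}-t_k=(1+o(1))\,2\pi/\nu,$$

*and no subinterval of $[0,T]$ free of slips is longer than $(1+o(1))\,2\pi/\nu$.*

*(ii) If $M\ge M_N+\Delta_0$, there is at most one slip.*

*(iii) If $|M-M_N|<\Delta_0$, successive slips are at least $c/\sqrt{\Delta_0}$ apart.*

*The $o(1)$ terms tend to zero as $N\to\infty$, uniformly in $k$, $M$, $T$ and the sample.*

**B. Proof of Theorem 2**

We work on the event of Lemma 1 with $B=M_*+K+1$. The rest of the argument is deterministic. Put

$$\Delta=M_N-M,\qquad \epsilon^2=\max(|\Delta|,\Delta_0),\qquad b_1=b+\epsilon^2,\qquad \delta=\log^{-1/4}N.$$

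Since $\Delta_0=b^2\log N$, the hypotheses give

$$|\beta|\le Cb_1,\qquad \epsilon\le\log^{-5/2}N,\qquad b_1\le2\delta^2\epsilon\le2\log^{-3}N. \tag{12}$$

*Step 1: the slow coordinate.* Parametrize the solutions of (5) near $F_*$, with $\alpha$ fixed, by $|F|=F_*-x$. Let $u_0=dF/dx$ at $x=0$, so that $\mathrm{Re}\,u_0=-1$. The derivative of $F\mapsto a_0(\cdot,F)$ is $u\mapsto\mathcal Bu/\kappa$. Hence $v=\mathcal Bu_0/\kappa$ is tangent to the curve of equilibria, and $J(0)$ is the derivative of $F-KR(F)$.

From (S1) and rotational symmetry,

$$J(0)u_0=0,\qquad J(0)i=iM_*e^{i\alpha}/F_*.$$

In particular, $\mathrm{Re}[e^{-i\alpha}J(0)u]=0$ for all $u$. Also $J(s)u_0=sK\langle v/(s+\kappa)\rangle$. Computing the determinant on the basis $(u_0,i)$ gives

$$D'(0)=-(M_*/F_*)\,K\,\mathrm{Re}[e^{-i\alpha}\langle v/\kappa\rangle].$$

The functional $\ell(w)=-\gamma K\,\mathrm{Re}[e^{-i\alpha}\langle w/\kappa\rangle]$ therefore satisfies

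$$\ell(v)=1,\qquad \ell(\mathcal Lw)=0,\qquad \ell(\mathcal B\beta)=-\gamma\,\mathrm{Re}(e^{-i\alpha}\beta).$$

It follows that $\Pi w=\ell(w)v$.

Along the curve of equilibria, $w=xv+O(x^2)$ and $\beta=\frac12m''x^2e^{i\alpha}+O(x^3)$. Applying $\ell$ to (8) there gives $\ell(Q(v))=p$, where $p=\gamma m''/2$.

For the actual solution write $w=xv+y$ with $x=\ell(w)$. Then (8) and (10) yield

$$\dot x=px^2+\gamma\Delta+\Xi(t)+O(|x|\,\|y\|+\|y\|^2+\|w\|^3+b_1\|w\|), \tag{13}$$

where $\Xi=-\gamma K\,\mathrm{Re}[e^{-i\alpha}(\xi-\xi_*)]$. Lemma 2 gives

$$\|y(t)\|\le Ce^{-c_0(t-t_0)}\|y(t_0)\|+C\int_{t_0}^te^{-c_0(t-t')}(\|w\|^2+b_1)\,dt'. \tag{14}$$

*Step 2: the transverse coordinates.* A *visit* starts at a time $t_0$ with $|x|\le\eta/2$ and $\|y\|\le\eta$, and lasts until $|x|=\eta$. Put

$$d(t)=\|y(t_0)\|e^{-c_0(t-t_0)/4},\qquad W=x^2+b_1+d.$$

Then $W\le3\eta$. We claim that $\|y\|\le C_1W$ during the visit, with $C_1\ge1$ independent of $\eta$.

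Suppose that $\|y\|\le2C_1W$ up to time $t$, and take $12C_1^2\eta\le1$. Then $\|w\|^2+b_1\le CW$ and $|\dot x|\le CW$, with $C$ independent of $C_1$. For small $\eta$ this implies $|\dot W|\le c_0W/2$. Now (14) gives $\|y(t)\|\le CW(t)$. Taking $C_1$ at least as large as this last constant proves the claim by continuity.

Consequently,

$$\dot x=px^2+\gamma\Delta+\Xi+O(|x|W+W^2). \tag{15}$$

In particular, $\dot x\ge px^2/4-C(b_1+d^2)$. Where $x\le-\eta/2$ this gives $\dot x\ge-Cd^2$, and $\int d^2dt\le C\eta^2$. Thus a visit can end only at $x=+\eta$. We call such an end a slip time.

Let $\tau_N=(4/c_0)\log N$. For $t\ge t_0+\tau_N$ we have $d\le b_1$.

A *return visit* is one that starts with $x\le-\eta'$ and $\|y\|\le|x|/2$, where $\eta'>0$ is independent of $N$. While $|x|\ge\max(d,\sqrt{b_1})$, (15) gives $|\dot x|\le Cx^2\le c_0|x|/8$. Thus $|x|$ decays more slowly than $d$, and $1/|x|$ grows at most linearly. Since $\sqrt{b_1}=o(1/\log N)$, these conditions persist for a time $\tau_N$. Every return visit therefore satisfies

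$$x(t)\le-c/\log N\qquad(t_0\le t\le t_0+\tau_N). \tag{16}$$

*Step 3: the slips.* Along $a^h$, (S3) and (8) give $\dot x=(p+o(1))x^2$ as $t\to\pm\infty$. The loop thus leaves with $x>0$ and returns with $x<0$. Put its time origin where $x$ first equals $\eta$. Then $\|a^h-a_*\|\le C\eta$ for $t\le0$.

Choose $\tau$ so that $a^h(\tau)$ has $-\eta/2<x<0$ and $\|y\|<|x|/2$. Take it large enough that the solution in (S4) has $|x|<\eta/2$ and $\|y\|<\eta$ for all $t\ge\tau$. By continuous dependence, the finite system starts a first visit at time $\tau$, and the length of this visit tends to infinity with $N$.

Suppose a visit of length $\Lambda$ ends at $t_k$. On $[-\Lambda,0]$, the difference $z(t)=a(t_k+t)-a^h(t)$ satisfies

$$\dot z=\mathcal Lz+O(\eta\|z\|+b_1),\qquad \ell(z(0))=0.$$

Let $S=\sup_{[-\Lambda,0]}e^{c_0t/2}\|z(t)\|$. Integrate $\ell(z)$ backward from $0$, and integrate $z-\Pi z$ forward from $-\Lambda$ using Lemma 2. This gives

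$$S\le C(\eta S+b_1+e^{-c_0\Lambda/2}).$$

Hence $z(0)=o(1)$ when $\Lambda\to\infty$, and then $a(t_k+t)=a^h(t)+o(1)$ on $[0,\tau]$.

A return visit therefore starts at $t_k+\tau$. By (16) it lasts at least $\tau_N$, so the argument repeats with uniform errors. This proves the description of $r(t)$. It remains to time the visits.

*Step 4: averaging.* From $t_0+\tau_N$ on, divide a visit into consecutive windows. The window starting at $t$ has length

$$h=\delta/\hat x,\qquad \hat x=|x(t)|+\epsilon.$$

Note that $h\le\delta/\epsilon\le\sqrt{N/T}$.

On any initial part of the window where $|x|\le2\hat x$, we have $|F-F_*|\le C\hat x\le1/h$. Hence (7) applies, and $\Xi$ integrates to $O(b)$. By (15) and (12), $x$ changes by at most $C(h\hat x^2+b)\le C\delta\hat x$. So $|x|\le2\hat x$ throughout the window. Since $b/h\le\delta\hat x^2$,

$$x(t+h)-x(t)=h\big[px(t)^2+\gamma\Delta+O(|x(t)|^3+\delta\hat x^2)\big]. \tag{17}$$

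The last window may be cut short by the end of the visit or by $T$. Its length is $o(1/\epsilon)$, as are $\tau$ and $\tau_N$.

In case (i), $\Delta=\epsilon^2$. The function

$$\Phi(x)=\int_0^x\frac{dx'}{px'^2+\gamma\Delta}$$

has total increase $\pi/\sqrt{p\gamma\Delta}=2\pi/\nu$ over the real line. By (17), a complete window increases $\Phi$ by $h[1+O(|x|+\delta)]$, which is at least $h/2$. A shortened window changes it by $o(1/\epsilon)$.

The windows starting with $|x|\ge\sqrt\epsilon$ therefore have total length $O(\epsilon^{-1/2})$. In the others the relative error is $o(1)$. So the elapsed time equals the increase of $\Phi$, up to $o(1/\epsilon)$. No visit lasts longer than $(1+o(1))2\pi/\nu$. By (16), over the windows of a completed return visit $\Phi$ increases by $2\pi/\nu-O(\log N)$. This proves (i).

In case (ii), $\Delta=-\epsilon^2$. Put $x_0=\epsilon\sqrt{\gamma/(2p)}$. A window starting in $[-x_0,-x_0/2]$ decreases $x$, by (17). One starting below $-x_0$ ends below $-x_0/2$. By (16), every window of a return visit thus starts below $-x_0/2$, and $x$ stays negative. There is no second slip.

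In case (iii), a return visit can end only after crossing $[-\epsilon,\epsilon]$. There (17) bounds the mean speed by $C\epsilon^2$, so the crossing takes at least $c/\epsilon=c/\sqrt{\Delta_0}$. ∎

**C. Dependence on the number of oscillators**

Let $\Sigma^2$ be the variance of $K\,\mathrm{Re}[e^{-i\alpha}a_*(\omega)]$ under $G$. By (2), the Fourier transform of $G$ decays exponentially, so $G$ is analytic and positive almost everywhere. Since $a_*$ traces a semicircle for $|\omega|\le F_*$, we have $\Sigma>0$.

**Corollary.** *Assume (S1)–(S4) and random sampling. Let $M=M_*+\lambda N^{-1/2}$ with $\lambda$ fixed, and let $N^{1/4}\ll T\ll N^{1/2}/\log^7N$. If $\mathcal N$ is the number of slips in $[0,T]$, then in distribution*

$$N^{1/4}\,\frac{2\pi\mathcal N}{T}\;\longrightarrow\;\gamma\sqrt{2m''\max(\Sigma\mathcal Z-\lambda,\,0)}, \tag{18}$$

*where $\mathcal Z$ is standard normal. The probability of at most one slip tends to $\Pr(\mathcal Z<\lambda/\Sigma)$.*

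*Proof.* By the central limit theorem, $\sqrt N(M_N-M)\to\Sigma\mathcal Z-\lambda$. Since $\Delta_0=o(N^{-1/2})$, case (iii) has vanishing probability. In case (i), $\mathcal N=(1+o(1))\nu T/2\pi+O(1)$. In case (ii), $\mathcal N\le1$. ∎

On the infinite-system boundary, therefore, asymptotically half of the samples remain entrained during the observation. The others slip regularly, with frequency of order $N^{-1/4}$.

The choice $T=N^{1/3}$ in Theorem 2 shows how accurate (10) is. Then $\Delta_0=N^{-2/3}\log^7N$. The number of slips diverges with $N$ at $M=M_N-\Delta_0$, and is at most one at $M=M_N+\Delta_0$.

The same choice identifies the cause of (18). The total variation of $a_*$ on the real line is $2+\pi$, so stratified sampling gives $|M_N-M_*|\le(2+\pi)K/N$. By (iii), slips at $M=M_*$ are then at least $cN^{1/3}/\log^{7/2}N$ apart. The $N^{-1/4}$ effect disappears, although the initial phases are still random.

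**D. Lorentzian and Gaussian distributions**

**Proposition.** *Let $g$ be a centered Lorentzian or Gaussian, and let $K>2/(\pi g(0))$. For every sufficiently small $\Omega\ne0$ there is a state satisfying (S1)–(S3).*

*Proof.* At $M=\Omega=0$ the infinite system has a circle $\Gamma_0$ of equilibria with $|F|=F^0>0$. These are known to satisfy (S2); see Ref. 12 and Sec. 6.1 of Ref. 5. By Lemma 2, $\Gamma_0$ is normally hyperbolic and attracting.

Measure frequencies from the center of $g$. Then $M$ and $\Omega$ perturb the semiflow on $X$ smoothly. A compact, attracting, normally hyperbolic manifold persists under such perturbations [13]. Thus for small $M$ and $\Omega$ there is a nearby invariant $C^1$ circle $\Gamma$ of the same kind, and it contains all nearby equilibria.

At $\Omega=0$, $R(F_0)$ is real, and

$$R(F_0)/F_0=\int_{-1}^1g(F_0x)\sqrt{1-x^2}\,dx$$

has negative derivative. Hence $m^2$ has a nondegenerate minimum, equal to zero, at $F^0$. For small $\Omega$ it continues to a nondegenerate minimum at some $F_*$. At $\Omega=0$ we also have $\partial_\Omega\mathrm{Im}\,R=\int g'\,\mathrm{Im}\,a_0\,d\omega<0$. So $m(F_*)>0$ for small $\Omega\ne0$, which gives (S1).

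Then $J(0)u_0=0$, so $D(0)=0$, and Rouché's theorem gives (S2).

At $M=M_*$, $a_*$ is the only equilibrium near $\Gamma_0$. The rest of $\Gamma$ is therefore a single homoclinic orbit. By normal hyperbolicity, the tangent to $\Gamma$ at $a_*$ is the least contracted direction of $U(t)$, which is $v$. This gives (S3). ∎

For the Lorentzian, the numerical results of Ref. 4 indicate that this boundary continues to the saddle-node-loop point. Theorem 2 applies wherever (S1)–(S4) hold and does not require small detuning.

The Lorentzian constants simplify. Here $\kappa=\sqrt{F_*^2+(1+i\Omega)^2}$ and $R_*=(\kappa-1-i\Omega)/F_*$. Equation (9) and the identity $\langle a_*^2\rangle=R_*^2$ give

$$\gamma=\frac{M_*|\kappa|^2}{F_*(2\,\mathrm{Re}\,\kappa-K)},\qquad \Sigma^2=\frac{K^2}{2}\Big(\int|a_*|^2G\,d\omega-|R_*|^2\Big). \tag{19}$$

## IV. CONCLUSIONS

We have extended the entrainment theory of the driven Kuramoto model from the continuum limit to $N$ oscillators. Attractors of the infinite system persist for times up to $N/\log^7N$. At a saddle-node on an invariant circle, the threshold of a sample is given by (10) and its slip frequency by (11). For random frequencies the boundary is spread over a width $N^{-1/2}$, and the slip frequency obeys the $N^{-1/4}$ law (18). This answers the finite-size question raised in Ref. 2.

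The results cover times that grow as powers of $N$, and make no claim about $t\to\infty$ at fixed $N$. We have not treated the finite-size window at the Hopf boundary, nor shown that the resolution $N^{-2/3}$ is the best possible.

## APPENDIX: UNIFORM BOUND ON THE SAMPLING ERROR

We prove Lemma 1. For each force define the following functions of $(\omega,\zeta)$:

$$Y(t)=\int_0^t\bar FZ\,dt',\qquad f=Y(t+h)-Y(t)-hF_*a_*.$$

The function $f$ is considered only under the conditions of (7). With $u=F-F_*$,

$$(P_N-P)f=F_*\int_t^{t+h}(\xi-\xi_*)\,dt'+\int_t^{t+h}\bar u\,\xi\,dt'.$$

The last integral is at most $\sup|\xi|$ in modulus, and $\mathbb E|\xi_*|^2\le1/N$. By Markov's inequality it therefore suffices to prove

$$\mathbb E\sup|(P_N-P)Z|+\mathbb E\sup|(P_N-P)f|\le C\sqrt{T/N}\,\log^2N. \tag{A1}$$

The suprema run over all permitted $F$, $t$ and $h$. By continuity they can be restricted to countable sets.

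*Counting the responses.* Fix at most $N$ points $(\omega_j,\zeta_j)$ with real $|\omega_j|\le L$ and $|\zeta_j|=1$, where $1\le L\le C\sqrt N$. We claim that the functions $Z$, and likewise the functions $f$, fall into at most $e^E$ groups, with

$$E=CLT\log^2N, \tag{A2}$$

such that two functions in one group differ by at most $1/N$ at each point.

Put $q=e^{Y/2}$. By (3), the pair $(qZ,q)$ solves the linear system

$$\frac{d(qZ)}{dt}=i\omega\,qZ+\frac F2q,\qquad \frac{dq}{dt}=\frac{\bar F}2\,qZ.$$

Thus $q=q_0(\omega)+\zeta q_1(\omega)$, where $q_0$ and $q_1$ are entire and bounded by $e^{(|\omega|+B)T}$. At the given points, $e^{-BT/2}\le|q|\le e^{BT/2}$.

Truncate $q_0$ and $q_1$ at degree $n=\lceil C(LT+\log N)\rceil$. By Cauchy's estimate on $|\omega|=2L$, the result $\tilde q$ satisfies $|\tilde q-q|\le N^{-2}|q|$ at every point. Whatever the force, the values of $\tilde q$ are linear functions of $4(n+1)$ real coefficients.

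Group the pairs $(F,t)$ by three records.

1. Record the integer $\lfloor N^3t\rfloor$.
2. At each point, record the positions of $\mathrm{Re}\,\tilde q$ and $\mathrm{Im}\,\tilde q$ relative to the levels $\pm e^{k/N^2}$, for integers $|k|\le N^4$. This is a sign pattern of at most $12N^5$ hyperplanes in $\mathbb R^{4(n+1)}$. There are at most $(24N^5+1)^{4(n+1)}$ such patterns.
3. Record the integers $\lfloor\vartheta(\omega_j,t)\rfloor$, where $\vartheta$ is the unwrapped phase of an oscillator started at $0$. They are nondecreasing in $\omega_j$ and bounded in modulus by $(L+B)T+1$. There are at most $(N+1)^{CLT}$ possibilities.

The total number of groups obeys (A2). Within a group, record 2 fixes $q$ to relative accuracy $CN^{-2}$. It therefore fixes $Y$ to accuracy $CN^{-2}$ modulo $4\pi i$.

To remove the ambiguity, use

$$\mathrm{Im}\,Y=\theta(0)+\omega t-\theta(t). \tag{A3}$$

For $0\le\theta(0)<2\pi$ we have $\vartheta\le\theta\le\vartheta+2\pi$. Records 1 and 3 thus confine $\mathrm{Im}\,Y$ to an interval of length $2\pi+2<4\pi$. Hence $Y$ itself is fixed to accuracy $CN^{-2}$.

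The claim for $Z=\zeta e^{i\omega t-i\,\mathrm{Im}Y}$ follows. For $f$ we use pairs of groups, which only doubles $E$.

*The size of $f$.* Trivially $|f|\le Ch$. Equation (3) also gives

$$\frac d{dt}\log(1+a_*Z)=-\frac{F_*}2(Z-a_*)+\frac{a_*(u-\bar uZ^2)}{2(1+a_*Z)}.$$

Since $f=\int[F_*(Z-a_*)+\bar uZ]\,dt'$ and $\int|u|\,dt'\le1$, we get $|f|\le C/(1-|a_*|)$ wherever $|a_*|<1$. Therefore, for all $|\zeta|\le1$,

$$|f|\le C\qquad\text{for real }|\omega|\ge2F_*\text{ and for }\omega=i. \tag{A4}$$

We next show that

$$P|f|^2\le C\log N. \tag{A5}$$

We may assume $h\ge1$. Let $\rho(\omega)=\mathrm{sgn}(\omega)\sqrt{\max(\omega^2-F_*^2,0)}$ be the mean frequency of $\dot\theta=\omega-F_*\sin\theta$. Over a time $h$, a solution of that equation advances by $h\rho$ to within $2\pi$.

For real $\omega$ and $|\zeta|=1$, (4) and (A3) give

$$\mathrm{Im}\,f=h\rho(\omega)-[\theta(t+h)-\theta(t)].$$

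Comparison with the constant-force equations at frequencies $\omega\pm1/h$ yields

$$|\mathrm{Im}\,f|\le2\pi+h[\rho(\omega+1/h)-\rho(\omega-1/h)]\le C+\frac{C}{\big(\big||\omega|-F_*\big|+1/h\big)^{1/2}}.$$

Let $P'$ be $P$ with $G$ replaced by $1/[\pi(1+\omega^2)]$, so that $P\le CP'$. The last bound gives $P'(\mathrm{Im}\,f)^2\le C\log N$.

The real part is controlled by analyticity. This is a finite-time use of the conjugacy between rotation number and Lyapunov exponent [14]. The Poisson formula, first in $\zeta$ and then in $\omega$, gives $P'f^2=f(i,a^{\rm in}(i))^2$, which is bounded by (A4). Since $|f|^2=\mathrm{Re}(f^2)+2(\mathrm{Im}\,f)^2$, (A5) follows.

*Summation over frequencies.* Consider a class of real functions $\phi$ with $|\phi|\le H$ and $P\phi^2\le V$, which splits into $e^E$ groups as above on every sample. Then

$$\mathbb E\sup|(P_N-P)\phi|\le C\Big(\sqrt{VE/N}+HE/N+1/N\Big). \tag{A6}$$

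This is a standard inequality [15]. We recall its proof, which does not need identical distributions.

Let $S=\mathbb E\sup|N^{-1}\sum_j\varepsilon_j\phi(\omega_j,\zeta_j)|$, with independent random signs $\varepsilon_j$. Symmetrization bounds the left side of (A6) by $2S$. The maximal inequality for $e^E$ sub-Gaussian sums gives

$$S\le1/N+C\sqrt{E/N}\,\big(\mathbb E\sup P_N\phi^2\big)^{1/2}.$$

Symmetrization and the contraction principle give $\mathbb E\sup P_N\phi^2\le V+8HS$. Solving for $S$ proves (A6).

Let $L_k=2^k(2F_*+1)$, and let $k_1$ be the least nonnegative integer with $2^{k_1}\ge\sqrt{N/T}$. Split the real and imaginary parts of $Z$ and $f$ over the following ranges.

- On $|\omega|\le L_0$, use (A6) with $H=C\sqrt{N/T}$ and $V=C\log N$. The contribution is at most $C\sqrt{T/N}\log^2N$.
- On $L_{k-1}<|\omega|\le L_k$, for $1\le k\le k_1$, (A4) and the bound on $G$ allow $H=C$ and $V=C/L_k$. The contribution is at most $C(\sqrt{T/N}\log N+L_kT\log^2N/N)$. The sum over $k$ is at most $C\sqrt{T/N}\log^2N$.
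- On $|\omega|>L_{k_1}$ the functions are bounded, and this range has probability at most $C\sqrt{T/N}$. It contributes at most $C\sqrt{T/N}$.

Adding the three contributions gives (A1), and hence Lemma 1. ∎

## REFERENCES

1. H. Sakaguchi, Prog. Theor. Phys. **79**, 39 (1988).
2. T. M. Antonsen, R. T. Faghih, M. Girvan, E. Ott and J. Platig, Chaos **18**, 037112 (2008); arXiv:0711.4135.
3. E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).
4. L. M. Childs and S. H. Strogatz, Chaos **18**, 043128 (2008); arXiv:0807.4717.
5. H. Dietert, B. Fernandez and D. Gérard-Varet, Comm. Pure Appl. Math. **71**, 953 (2018); arXiv:1606.04470.
6. W. Yue and G. A. Gottwald, arXiv:2310.20048; S. Yu. Kirillov and V. V. Klinshov, arXiv:2603.28523; R. Gast, S. Takasu, H. Schmidt and A. Kennedy, arXiv:2607.09516. For a fold in a noisy population, see "Statistics of noise induced desynchronization," arXiv:2612.21711.
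7. H. Hong, H. Chaté, H. Park and L.-H. Tang, Phys. Rev. Lett. **99**, 184101 (2007).
8. E. Luçon and C. Poquet, "Long time dynamics and disorder-induced traveling waves in the stochastic Kuramoto model," arXiv:1505.00497.
9. S. A. Marvel, R. E. Mirollo and S. H. Strogatz, Chaos **19**, 043104 (2009).
10. H. Dietert and B. Fernandez, "The mathematics of asymptotic stability in the Kuramoto model," arXiv:1801.01309.
11. G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge, 1990), Chaps. 2 and 7.
12. R. Mirollo and S. H. Strogatz, J. Nonlinear Sci. **17**, 309 (2007).
13. P. W. Bates, K. Lu and C. Zeng, Mem. Amer. Math. Soc. **135**, no. 645 (1998).
14. R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982).
15. M. Ledoux and M. Talagrand, *Probability in Banach Spaces* (Springer, 1991), Chaps. 4 and 6; E. Giné and A. Guillou, Ann. Inst. H. Poincaré Probab. Statist. **37**, 503 (2001).
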